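\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Atiyah's conjecture for four hyperbolic points]{A short proof of Atiyah's conjecture for four points in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atiyah attached $n$ polynomials to any $n$ distinct points of hyperbolic $3$-space and conjectured that they are always linearly independent. We give a short elementary proof for all configurations of four points. A linear dependence would force the four polynomials, in a suitable coordinate, to have the same sum of roots or the same product of roots. Comparing two extreme points of the configuration excludes this, except in a planar situation which is settled by adding arguments.
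\end{abstract}
\maketitle

\section{Introduction}

The following problem grew out of the work of Berry and Robbins \cite{BR} on spin and statistics. It was posed by Atiyah \cite{A1,A2} and studied further by Atiyah and Sutcliffe \cite{AS}. Let $x_1,\ldots,x_n$ be distinct points of hyperbolic space $H^3$, and regard the sphere at infinity as $\mathbb{C}P^1$. For $i\neq j$, the ray from $x_i$ through $x_j$ ends at a point $t_{ij}\in\mathbb{C}P^1$. Let $p_i$ be the binary form of degree $n-1$, unique up to scale, whose roots are the $t_{ij}$ with $j\neq i$, counted with multiplicity. Atiyah's hyperbolic conjecture asserts that $p_1,\ldots,p_n$ are linearly independent over $\mathbb{C}$.

For $n=4$, the Euclidean version was proved by Eastwood and Norbury \cite{EN}. In $H^3$, the main theorem of Malkoun's paper \cite{M1} covers non-coplanar configurations, and coplanar ones in which one point belongs to the convex hull of the others. Malkoun later treated convex quadrilaterals by computer algebra in \cite{M2}, where he proves a stronger determinant inequality for them and also recovers a result of Y.~Zhang and J.~Ma on non-convex quadrilaterals. The statement below is therefore known, and our contribution is its proof.

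\begin{theorem}\label{main}
For any four distinct points of $H^3$, the forms $p_1,\ldots,p_4$ are linearly independent over $\mathbb{C}$.
\end{theorem}

The opening step is taken from \cite{M1}: a dependence gives one linear relation satisfied by the symmetric functions of all four triplets of roots, and an isometry brings this relation to a normal form. In \cite{M1} the generic normal form is $t_1t_2+t_2t_3+t_3t_1=3$. It is handled with the Gauss--Lucas and Grace--Walsh--Szeg\H{o} theorems and a classification, given by figures, of the arrangements of four circles at infinity. We use instead the normal form $t_1t_2t_3=c$, which amounts to Sylvester's expression of a binary cubic as a sum of two cubes \cite{S}. Taking absolute values then suffices for non-coplanar configurations, and neither the two theorems nor the classification is needed. The degenerate normal form $t_1+t_2+t_3=c$, which also occurs in \cite{M1}, is excluded in the same way.

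Both normal forms are handled by the following observation. By the \emph{chords} of a configuration we mean the geodesics through two of its points, with their ends at infinity included.

\begin{proposition}\label{compare}
Let $h$ be a real function on the union of the chords which is constant or strictly monotone along each chord. Suppose that the four values $h(x_i)$ are not all equal, and label the points so that $h(x_1)$ is the largest and $h(x_4)$ the smallest. Then
\begin{equation}\label{ineq}
\begin{gathered}
h(t_{12})\leq h(x_2)\leq h(t_{42}),\qquad h(t_{13})\leq h(x_3)\leq h(t_{43}),\\
h(t_{14})<h(x_4)<h(x_1)<h(t_{41}).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The points $x_i,x_j,t_{ij}$ occur in this order on a chord, so $h(t_{ij})-h(x_j)$ is positive, zero or negative according as $h(x_j)-h(x_i)$ is.
\end{proof}

Apart from this, we use only the Klein model of $H^3$ and the fact that M\"obius transformations of the sphere at infinity extend to isometries.

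\section{Proof of Theorem \ref{main}}

In the Klein model, $H^3$ is the open unit ball of $\mathbb{R}^3$, and geodesics, planes and convex hulls are the Euclidean ones. We write $(X,Y,Z)$ for the coordinates and call $Z$ the height. The unit sphere is identified with $\mathbb{C}\cup\{\infty\}$ by stereographic projection:
\begin{equation}\label{stereo}
t=\frac{X+\mathrm{i}Y}{1-Z},\qquad |t|^2=\frac{1+Z}{1-Z}.
\end{equation}
Thus $\infty$ is the north pole, $0$ is the south pole, and $|t|$ increases strictly with the height.

Put $t=v/u$, and define linear functionals $a_0,\ldots,a_3$ on binary cubics by
\[
f=a_0(f)\,v^3-a_1(f)\,uv^2+a_2(f)\,u^2v-a_3(f)\,u^3 .
\]
Then $a_0$ vanishes exactly when $\infty$ is a root, and $a_3$ exactly when $0$ is a root. If $a_0\neq0$, the roots have sum $a_1/a_0$ and product $a_3/a_0$.

Moving the configuration by an orientation-preserving isometry changes all the $p_i$, up to scale, by the same invertible linear substitution in $u,v$. This does not affect linear independence, and every substitution arises in this way. If the four points are collinear, we send the ends of their chord to $0$ and $\infty$ and obtain the independent forms $v^3,uv^2,u^2v,u^3$. From now on the points are not all collinear.

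Suppose that the $p_i$ are dependent. Since binary cubics form a space of dimension $4$, some linear functional $L\neq0$ vanishes on every $p_i$. The two linear equations
\[
L(uq)=L(vq)=0
\]
have a solution $q\neq0$ in the $3$-dimensional space of binary quadratics, and $L$ then vanishes on all cubics divisible by $q$. After an isometry, $q=u^2$ or $q=uv$. Accordingly,
\[
L=\alpha a_0+\beta a_1\qquad\text{or}\qquad L=\alpha a_0+\beta a_3 .
\]
If $x_i$ is a highest point of the configuration, none of the $t_{ij}$ is the north pole, so $a_0(p_i)\neq0$. Hence $\beta\neq0$. With $c=-\alpha/\beta$, we are in one of two cases:
\begin{itemize}
\item[a)] $a_1(p_i)=c\,a_0(p_i)$ for all $i$;
\item[b)] $a_3(p_i)=c\,a_0(p_i)$ for all $i$.
\end{itemize}

\medskip
In case a), no chord ends at $\infty$. Indeed, if one did, let $x_i$ be the second point of the configuration on it, counting from $\infty$. Then $\infty$ would be a simple root of $p_i$, which means $a_0(p_i)=0\neq a_1(p_i)$. So all roots are finite, and each triplet has sum $c$.

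Consider the functions $X/(1-Z)$ and $Y/(1-Z)$ on the closed ball with the north pole removed. Along a chord each is a fractional linear function without a pole, hence constant or strictly monotone. Their common level sets lie on straight lines, so at least one of them, say $h$, is not constant on the configuration. On the sphere, $h$ is $\operatorname{Re}t$ or $\operatorname{Im}t$. With the labels of Proposition \ref{compare},
\[
h(t_{12})+h(t_{13})+h(t_{14})<h(t_{42})+h(t_{43})+h(t_{41}).
\]
This is impossible, since both sides equal $\operatorname{Re}c$ or both equal $\operatorname{Im}c$.

\medskip
In case b), suppose first that the four heights are not all equal, and apply Proposition \ref{compare} to $h=Z$. By \eqref{ineq}, no root of $p_1$ is the north pole and no root of $p_4$ is the south pole. Thus $a_3(p_4)\neq0$, and b) gives $a_0(p_4)\neq0$. Both triplets are therefore finite with product $c$, and the roots of $p_4$ are non-zero. Now \eqref{ineq} and \eqref{stereo} give the contradiction
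\[
|c|=|t_{12}|\,|t_{13}|\,|t_{14}|<|t_{42}|\,|t_{43}|\,|t_{41}|=|c| .
\]
In particular, the theorem is proved for non-coplanar configurations.

\medskip
We are left with case b) for four points in a horizontal plane. All roots then lie on a horizontal circle $C$, on which $\arg t$ is the usual angular coordinate, and each triplet has product $c\neq0$. After a rotation about the vertical axis we have $c>0$, so that
\begin{equation}\label{args}
\sum_{j\neq i}\arg t_{ij}\in2\pi\mathbb{Z}\qquad(1\leq i\leq4).
\end{equation}

Suppose that one point, say $x_4$, lies in the closed triangle spanned by the others. This triangle is non-degenerate, since the four points are not collinear. Its three side lines cut $C$ into six closed arcs, in the cyclic order
\[
A_1,\ B_3,\ A_2,\ B_1,\ A_3,\ B_2,
\]
where $A_i$ is intercepted by the interior angle at $x_i$ and $B_i$ by the vertically opposite angle. As $x_4$ belongs to each closed interior angle, $t_{i4}\in A_i$ and $t_{4i}\in B_i$ for $i=1,2,3$.

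For $i\leq3$, the roots of $p_i$ are thus the two ends of $A_i$ and one more point of $A_i$, possibly an end. Choose $\arg t$ continuously on $A_i$. The mean of the three arguments is the argument of an interior point of $A_i$, and it is a multiple of $2\pi/3$ by \eqref{args}. Since the $A_i$ are disjoint, the three points of $C$ with arguments $0$, $2\pi/3$, $4\pi/3$ lie one in the interior of each $A_i$. These points therefore separate the arcs $B_i$, and the roots of $p_4$ have one argument in each of the open intervals
\[
(0,2\pi/3),\qquad(2\pi/3,4\pi/3),\qquad(4\pi/3,2\pi).
\]
Their sum lies strictly between $2\pi$ and $4\pi$, contrary to \eqref{args}. This completes the proof for all the configurations covered by the theorem of \cite{M1}.

\medskip
Finally, suppose that no point lies in the convex hull of the others. The points are then the vertices of a convex quadrilateral, which we label counterclockwise with indices modulo $4$. Its extended diagonals cut the disk bounded by $C$ into four sectors. Choose arguments $\varphi_j$, $j\in\mathbb{Z}$, of their ends $t_{j+2,j}$ so that $\varphi_j<\varphi_{j+1}$ and $\varphi_{j+4}=\varphi_j+2\pi$. The ray from $x_{j+2}$ through $x_{j\pm1}$ starts on one diagonal and crosses the other at $x_{j\pm1}$. It then stays in the open sector bounded by the half-diagonals through $x_j$ and $x_{j\pm1}$. So the roots of $p_{j+2}$ have arguments $\varphi_j^-,\varphi_j,\varphi_j^+$ with
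\[
\varphi_{j-1}<\varphi_j^-<\varphi_j<\varphi_j^+<\varphi_{j+1}.
\]
The sums $S_j=\varphi_j^-+\varphi_j+\varphi_j^+$ consequently satisfy
\[
S_1<S_2<S_3<S_4<S_5=S_1+6\pi .
\]
By \eqref{args} these are five distinct multiples of $2\pi$ in an interval of length $6\pi$, which is impossible. \qed

\begin{thebibliography}{9}

\bibitem{A1} M.~F. Atiyah, \emph{The geometry of classical particles}, Surveys in Differential Geometry VII, International Press, 2000, 1--15.

\bibitem{A2} M.~F. Atiyah, \emph{Configurations of points}, Phil. Trans. R. Soc. Lond. A \textbf{359} (2001), 1375--1387.

\bibitem{AS} M.~F. Atiyah and P.~M. Sutcliffe, \emph{The geometry of point particles}, Proc. R. Soc. Lond. A \textbf{458} (2002), 1089--1115.

\bibitem{BR} M.~V. Berry and J.~M. Robbins, \emph{Indistinguishability for quantum particles: spin, statistics and the geometric phase}, Proc. R. Soc. Lond. A \textbf{453} (1997), 1771--1790.

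\bibitem{EN} M.~Eastwood and P.~Norbury, \emph{A proof of Atiyah's conjecture on configurations of four points in Euclidean three-space}, Geom. Topol. \textbf{5} (2001), 885--893.

\bibitem{M1} J.~Malkoun, \emph{On the Atiyah problem on hyperbolic configurations of four points}, arXiv:1502.01364 (2015).

\bibitem{M2} J.~Malkoun, \emph{Towards the Atiyah--Sutcliffe conjectures for coplanar hyperbolic points}, arXiv:1909.00571 (2019).

\bibitem{S} J.~J. Sylvester, \emph{On a remarkable discovery in the theory of canonical forms and of hyperdeterminants}, Phil. Mag. (4) \textbf{2} (1851), 391--410.

\end{thebibliography}
\end{document}
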